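\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}_0}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problemST}{Problem}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{frontmatter}

\title{Analytic P-ideals Tukey above the nowhere dense ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

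\begin{abstract}
The ideal $\NWD$ of compact nowhere dense subsets of the Cantor space is Tukey reducible to the summable ideal $\ell_1$. It is not Tukey reducible to any density-like analytic P-ideal, such as the ideal $\cZ$ of sets of density zero.

We first prove that, for an analytic P-ideal $J$, the reduction $\NWD\le_T\cZ\times J$ holds exactly when $J$ is not density-like. We then construct a strictly decreasing $\om_1$-chain of analytic P-ideals between $\NWD$ and $\ell_1$, and show that there is no least analytic P-ideal above $\NWD$. In particular, $\NWD\le_T I$ does not imply $\ell_1\le_T I$, which answers a question of Solecki and Todorcevic.
\end{abstract}

\begin{keyword}
Tukey \sep cofinal map \sep analytic P-ideal \sep nowhere dense \sep density-like
\MSC 03E05 \sep 03E15 \sep 06A07
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec.intro}

A map $f:D\to E$ between directed partial orders is a {\em Tukey map} if every $Y\sse D$ with bounded image is itself bounded. When such a map exists, $D$ is {\em Tukey reducible} to $E$, written $D\le_T E$. We write $D<_T E$ if in addition $E\not\le_T D$. The product $D\times E$ is the least upper bound of $D$ and $E$ in this ordering. Ideals will always be ordered by inclusion.

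Tukey reducibility originated in the theory of convergence \cite{Tukey}. Through the work of Isbell \cite{Isbell} and Fremlin \cite{Fremlin} it became a standard way of comparing the directed orders of analysis. The definable theory was developed in \cite{LV}, \cite{ST04} and \cite{ST11}, and is surveyed in \cite{Survey}. Its two main classes are the analytic $\sigma$-ideals of compact sets and the analytic P-ideals. The central example in the first class is $\NWD$, the ideal of compact nowhere dense subsets of $2^{\om}$. This paper concerns its position relative to the second class.

A {\em submeasure} on a countable set $\Omega$ will mean a monotone, subadditive map $\varphi:\mathcal{P}(\Omega)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on finite sets, and is lower semicontinuous. The last condition says that $\varphi(a)=\sup\{\varphi(F):F\sse a\text{ finite}\}$ for all $a$. Put
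\[
\Exh(\varphi)=\{a\sse\Omega:\inf\{\varphi(a\setminus F):F\text{ finite}\}=0\}.
\]
By a theorem of Solecki \cite{Solecki99}, the analytic P-ideals containing the finite sets are exactly the ideals of this form. Two examples are the summable ideal $\ell_1=\{a\sse\om:\sum_{n\in a}1/(n+1)<\infty\}$ and the ideal $\cZ$ of sets of positive integers with asymptotic density zero. We have $\cZ=\Exh(\zeta)$, where
\[
\zeta(a)=\sup_{k<\om}2^{-k}\,|a\cap[2^k,2^{k+1})|.
\]
The product $\Exh(\varphi)\times\Exh(\psi)$ is identified with the analytic P-ideal given by $\max(\varphi,\psi)$ on the disjoint union of the two base sets.

\begin{thm}[Fremlin \cite{Fremlin}; Todorcevic \cite{Gaps}]\label{thm.top}
$\NWD\le_T\ell_1$, and $I\le_T\ell_1$ for every analytic P-ideal $I$.
\end{thm}

The first of these reductions is a Tukey form of the theorem of Bartoszy\'nski \cite{Bart} and Raisonnier and Stern \cite{RS} that additivity of measure implies additivity of category. Isbell and Fremlin asked whether $\ell_1$ can be replaced in it by $\cZ$. M\'atrai \cite{Matrai} and Solecki and Todorcevic \cite{ST11} showed that it cannot. The latter authors isolated the property responsible.

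\begin{defn}[\cite{ST11}]
A submeasure $\varphi$ is {\em density-like} if for each $\delta>0$ there is an $\ep>0$ with the following property. Whenever $(v_j)_{j<\om}$ are pairwise disjoint finite sets with $\varphi(v_j)<\ep$, there is an infinite $L\sse\om$ such that $\varphi(\bigcup_{j\in L}v_j)<\delta$. An ideal is {\em density-like} if it equals $\Exh(\varphi)$ for some density-like $\varphi$.
\end{defn}

\begin{thm}[Solecki/Todorcevic \cite{ST11}]\label{thm.ST}
If $I$ is a density-like analytic P-ideal, then $\NWD\not\le_T I$.
\end{thm}

The same paper rules out several special kinds of reductions from $\NWD$ to analytic P-ideals. Theorems \ref{thm.top} and \ref{thm.ST} deal with the two ends of the class, and they leave the following problem (see \cite{ST11} and \cite{Survey}).

\begin{problemST}
Which analytic P-ideals $I$ satisfy $\NWD\le_T I$? In particular, does $\NWD\le_T I$ imply $\ell_1\le_T I$?
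\end{problemST}

To our knowledge, no analytic P-ideal strictly below $\ell_1$ was known to lie above $\NWD$. We answer the second question negatively, and we answer the first for all ideals Tukey above $\cZ$. For these ideals, Theorem \ref{thm.ST} gives the only obstruction.

\begin{thmMT}
Let $J$ be an analytic P-ideal. Then $\NWD\le_T\cZ\times J$ if and only if $J$ is not density-like. In particular, if $\cZ\le_T J$, then $\NWD\le_T J$ if and only if $J$ is not density-like.
\end{thmMT}

\begin{thm}\label{thm.below}
Let $J^t$, $t<\om$, be analytic P-ideals, none of them density-like. Then there is an analytic P-ideal $I$ such that, for all $t<\om$,
\[
\NWD\le_T I\le_T\cZ\times J^t\qquad\text{and}\qquad J^t\not\le_T I.
\]
\end{thm}

Taking $J^t=\ell_1$ gives an analytic P-ideal $I$ with $\NWD\le_T I<_T\ell_1$. All results are proved in ZFC.

Our method has parallels in Dobrinen's study \cite{Dobrinen} of cofinal maps on ultrafilters, which builds on \cite{DT}. There a monotone cofinal map is replaced by one generated, level by level, by finite approximations. This is done by choosing a witness for each approximation and diagonalizing the witnesses. For iterated Fubini products, the approximations are organized along fronts and controlled by meshing intervals.

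We use finite approximations in both directions. In Section \ref{sec.main} we build a reduction from the finite approximations of a nowhere dense set. They are read up to a level determined by a well-founded family, and a meshing argument then gives the Main Theorem. In Section \ref{sec.chain} we diagonalize witnesses to extract finite approximations from an arbitrary monotone cofinal map between P-ideals. This gives the non-reducibility in Theorem \ref{thm.below}.

\section{$\NWD$ is reducible to $\cZ\times J$ when $J$ is not density-like}\label{sec.main}

The goal of this section is the Main Theorem. We first describe the information that a bound in $\cZ\times J$ provides, and then show that it suffices to bound a family of nowhere dense sets.

Submeasures are countably subadditive. We shall often use the following consequence: if $a_n\in\Exh(\varphi)$ and $\sum_n\varphi(a_n)<\infty$, then $\bigcup_n a_n\in\Exh(\varphi)$. By a {\em compact family} we mean a nonempty family of finite subsets of $\om$ which is closed under subsets and topologically closed in $\mathcal{P}(\om)$.

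\begin{fact}\label{fact.witness}
Suppose $\psi$ is a submeasure on $\om$ which is not density-like. Then there are $\delta>0$ and finite sets $v_{n,j}\sse\om\setminus n$, for $n,j<\om$, such that the following hold.
\begin{enumerate}
\item[(1)] $\psi(v_{n,j})<2^{-n}$.
\item[(2)] Each $\cH_n=\{H\sse\om:\psi(\bigcup_{j\in H}v_{n,j})\le\delta\}$ is a compact family.
\item[(3)] For $a\in\Exh(\psi)$, the set $\{j:v_{n,j}\sse a\}$ is finite for every $n$, and belongs to $\cH_n$ for all large $n$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $2\delta$ witness that $\psi$ is not density-like. For each $n$, take pairwise disjoint finite sets $v_{n,j}$, $j<\om$, of submeasure less than $2^{-n}$, such that any union of infinitely many of them has submeasure at least $2\delta$. Discard the finitely many which meet $n$, and reindex. Then $\cH_n$ contains only finite sets, and it is closed by lower semicontinuity.

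If $a$ contains infinitely many $v_{n,j}$ for some fixed $n$, then so does $a\setminus F$ for every finite $F$, and hence $a\notin\Exh(\psi)$. The last part of (3) holds as soon as $\psi(a\setminus n)\le\delta$.
\end{proof}

We call $(\cH_n)_{n<\om}$ a {\em witnessing sequence} for $\psi$. Submeasures on other countable sets are transferred to $\om$ by a bijection.

In the next lemma, $\sigma_{n,d}(y)$ should be thought of as a level $d$ approximation to $y$, and $M_n(y)$ as the level at which we stop reading approximations. The factor $J$ restricts the set of stopping levels. The factor $\cZ$ restricts the number of approximations being read at any one level. Coding by independent sets in blocks is a familiar device for $\cZ$; compare \cite{Fremlin}.

\begin{lem}\label{lem.code}
Let $J=\Exh(\psi)$, where $\psi$ has witnessing sequence $(\cH_n)_{n<\om}$. Let $D$ be a set and let $\Sigma_d$, $d<\om$, be finite sets. Suppose that $M_n(y)\in\om$ and $\sigma_{n,d}(y)\in\Sigma_d$ are given for all $y\in D$ and $n,d<\om$.

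Then there is a map $f:D\to\cZ\times J$ such that, whenever $Y\sse D$ has bounded image, the following hold.
\begin{enumerate}
\item[(a)] For every $n$, the set $H_n=\{M_n(y):y\in Y\}$ is finite.
\item[(b)] For all large $n$, we have $H_n\in\cH_n$, and for every $d$,
\[
|\{\sigma_{n,d}(y):y\in Y,\ M_n(y)\ge d\}|<2^n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix an injection $k:\om\times\om\to\om$ with $k(n,d)\ge n|\Sigma_d|$. Identify the interval $B_{n,d}=[2^{k(n,d)},2^{k(n,d)+1})$ with the set of binary strings of length $k(n,d)$. Assign pairwise disjoint sets of $n$ coordinates to the elements $\sigma\in\Sigma_d$. Let $E_{n,d,\sigma}\sse B_{n,d}$ consist of the strings which vanish on the coordinates assigned to $\sigma$.

These sets are independent, and each has density $2^{-n}$ in $B_{n,d}$. So the union of any $2^n$ of them has density $1-(1-2^{-n})^{2^n}>1/2$. With $v_{n,j}$ as in Fact \ref{fact.witness}, define
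\[
f(y)=\Bigl(\ \bigcup_{n<\om}\ \bigcup_{d\le M_n(y)}E_{n,d,\sigma_{n,d}(y)}\ ,\ \ \bigcup_{n<\om}v_{n,M_n(y)}\Bigr).
\]
For each $n$, the first coordinate meets only finitely many of the intervals $B_{n,d}$, and has density $2^{-n}$ in each of those. Hence it lies in $\cZ$. The second coordinate lies in $J$ by Fact \ref{fact.witness}(1).

Let $(z,a)\in\cZ\times J$ bound the image of $Y$. Then $H_n\sse\{j:v_{n,j}\sse a\}$, so Fact \ref{fact.witness}(3) gives (a) and the first part of (b). The set $z$ has density greater than $1/2$ in only finitely many dyadic intervals. Thus, for all large $n$ and all $d$, it contains fewer than $2^n$ of the sets $E_{n,d,\sigma}$. This gives the rest of (b).
\end{proof}

We now turn to nowhere dense sets. Call a nonempty finite interval $G\sse\om$ a {\em gap} of $A\sse2^{\om}$ if there is a pattern $p\in 2^G$ which no element of $A$ extends. Any finite interval containing a gap is a gap.

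If $A$ is nowhere dense, then every $m$ is the left endpoint of a gap. To see this, run through the finitely many $t\in2^m$, lengthening $p$ each time so that no element of $A$ extends $t^\frown p$. Conversely, a set which has gaps with arbitrarily large left endpoints is nowhere dense.

Write $A\re d=\{x\re d:x\in A\}$. Whether a subinterval of $[0,d)$ is a gap of $A$ depends only on $A\re d$. The following greedy argument is standard.

\begin{fact}\label{fact.greedy}
Let $G$ be a nonempty finite interval. Suppose that each of the sets $A_1,\dots,A_s\sse2^{\om}$ has $s$ pairwise disjoint gaps contained in $G$. Then $G$ is a gap of $A_1\cup\dots\cup A_s$.
\end{fact}

\begin{proof}
We show by induction on $s$ that one of the given gaps can be selected for each $A_i$ so that the selected gaps are pairwise disjoint. Among all the given gaps, select one, say $[m,m')$, with $m'$ least. For each of the other $s-1$ sets, at most one given gap begins below $m'$, since otherwise the earlier of two such gaps would end below $m'$. Discard these gaps and apply the induction hypothesis. Any element of $2^G$ extending the patterns of the selected gaps witnesses the conclusion.
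\end{proof}

\begin{thm}\label{thm.reduction}
If $\psi$ is not density-like, then $\NWD\le_T\cZ\times\Exh(\psi)$.
\end{thm}

\begin{proof}
Let $(\cH_n)_{n<\om}$ be a witnessing sequence for $\psi$. Given $N\in\NWD$ and $n<\om$, choose $n=m_0<m_1<\dots$ so that each interval $[m_i,m_{i+1})$ contains $2^n$ pairwise disjoint gaps of $N$. The sets
\[
\{H\in\cH_n:H\cap[m_i,m_{i+1})\ne\emptyset\text{ for all }i<s\},\qquad s<\om,
\]
are compact and decreasing. A common element would be infinite, so one of these sets is empty. Fix such an $s$, necessarily positive, and put $M_n(N)=m_s$. We have arranged the following.
\begin{enumerate}
\item[$(*)$] For each $H\in\cH_n$ there is an interval $G\sse[n,M_n(N))$ which is disjoint from $H$ and contains $2^n$ pairwise disjoint gaps of $N$.
\end{enumerate}
Let $\Sigma_d=\mathcal{P}(2^d)$ and $\sigma_{n,d}(N)=N\re d$, and let $f$ be the map given by Lemma \ref{lem.code}. Suppose that $Y\sse\NWD$ is nonempty and has bounded image.

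\begin{claim}
If $n$ satisfies Lemma \ref{lem.code}(b), then $\bigcup Y$ has a gap with left endpoint $n$.
\end{claim}

\begin{proof}
Enumerate $H_n=\{M_n(N):N\in Y\}$ as $h_1<\dots<h_q$, and put $h_0=n<h_1$. Since $H_n\in\cH_n$, for each $N\in Y$ we may choose an interval $G_N$ as in $(*)$ for $H=H_n$. This interval lies in $[h_0,h_q)$ and contains none of $h_1,\dots,h_q$. So it lies in a single interval $[h_{l-1},h_l)$. For $1\le l\le q$, let
\[
Y_l=\{N\in Y:G_N\sse[h_{l-1},h_l)\}.
\]

Fix $l$. If $N\in Y_l$, then $M_n(N)>h_{l-1}$ and $M_n(N)\in H_n$, so $M_n(N)\ge h_l$. By Lemma \ref{lem.code}(b), there are fewer than $2^n$ values of $N\re h_l$ as $N$ ranges over $Y_l$. Split $Y_l$ into classes according to this value, and let $A_1,\dots,A_s$ be the unions of the classes.

For each $N$ in the $i$-th class we have $A_i\re h_l=N\re h_l$. Hence $A_i$ has $2^n>s$ pairwise disjoint gaps inside $[h_{l-1},h_l)$. By Fact \ref{fact.greedy}, there is a pattern $p_l\in2^{[h_{l-1},h_l)}$ which no element of $\bigcup Y_l$ extends. (If $Y_l$ is empty, any pattern will do.) Now $p_1\cup\dots\cup p_q$ witnesses that $[n,h_q)$ is a gap of $\bigcup Y$.
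\end{proof}

The Claim applies to all large $n$, so $\bigcup Y$ is nowhere dense. Its closure bounds $Y$ in $\NWD$. Therefore $f$ is a Tukey map.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $J$ is not density-like, apply Theorem \ref{thm.reduction} to any $\psi$ with $J=\Exh(\psi)$.

For the converse, note that $\zeta$ is density-like: any sequence of pairwise disjoint finite sets has a subsequence in which no two terms meet the same dyadic interval. If $\psi$ is also density-like, then so is $\max(\zeta,\psi)$, by passing to a subsequence twice. In that case $\NWD\not\le_T\cZ\times\Exh(\psi)$, by Theorem \ref{thm.ST}.

Finally, if $\cZ\le_T J$, then $\cZ\times J$ and $J$ are Tukey equivalent.
\end{proof}

Note that, by this proof, $\Exh(\psi)$ is not a density-like ideal whenever $\psi$ is not a density-like submeasure.

\section{There is no least analytic P-ideal above $\NWD$}\label{sec.chain}

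This section is devoted to Theorem \ref{thm.below}. To each compact family $\cA$ we attach an ideal $J_{\cA}$ which is not density-like. We then show that $\cZ\times J_{\cA}$ is low in the Tukey order when $\cA$ is large.

The construction is in the spirit of the Tsirelson ideals of Farah \cite{Farah} and Veli\v{c}kovi\'c \cite{Vel}. Measuring the failure of density-likeness by the ranks of compact families is due to Solecki and Todorcevic (see \cite{ST11} and \cite{Survey}). Theorem \ref{thm.rank} below belongs to that circle of ideas, and we give a full proof of the form we need.

For a compact family $\cH$ and $H\in\cH$, define by well-founded recursion
\[
\rho(H)=\sup\{\rho(H\cup\{j\})+1:H\sse j,\ H\cup\{j\}\in\cH\},
\]
and let $\rk(\cH)=\rho(\emptyset)<\om_1$. If $j_0<j_1<\dots$ and $\{j_i:i\in A\}\in\cH$ for all $A\in\cA$, then $\rk(\cA)\le\rk(\cH)$.

Given $0<\alpha<\om_1$, fix a map $e:\om\to\alpha$ which takes each value infinitely often. The sets on which $e$ is strictly decreasing form a compact family $\mathcal{E}_\alpha$. It has rank $\alpha$ and contains all singletons.

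\begin{defn}
Let $\cA$ be a compact family containing all singletons. Let $\cG_0=\{\emptyset\}$ and $\cG_1=[\om]^{\le1}$. For $c\ge1$, let $\cG_{c+1}$ consist of all sets
\[
G\cup\bigcup_{j\in A}G_j,\qquad\text{where }A\in\cA,\quad G,G_j\in\cG_c,\quad G_j\sse\om\setminus j.
\]
For $F\sse\om$, let $\|F\|$ be the least $c$ with $F\in\cG_c$, and let $\|F\|=\infty$ if there is none. Put $\Omega=\{(k,m):1\le k\le m<\om\}$, and for $a\sse\Omega$ define
\[
\varphi_{\cA}(a)=\sup_{k\ge1}\frac{\|\{m:(k,m)\in a\}\|}{k}.
\]
Let $J_{\cA}=\Exh(\varphi_{\cA})$. We write $\Omega_d$ for the finite set $\{(k,m)\in\Omega:m<d\}$.
\end{defn}

\begin{lem}\label{lem.JA}
$\varphi_{\cA}$ is a submeasure which is not density-like, and it has the following property.
\begin{enumerate}
\item[$(\dagger)$] Suppose $A\in\cA$, $b\sse\Omega$, and $b_j\sse\Omega\setminus\Omega_j$ for $j\in A$. If $b$ and all the $b_j$ have submeasure at most $\ep$, then $\varphi_{\cA}(b\cup\bigcup_{j\in A}b_j)\le2\ep$.
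\end{enumerate}
\end{lem}

\begin{proof}
The families $\cG_c$ are increasing, closed under subsets, and consist of finite sets. We check by induction that they are closed. Given a sequence in $\cG_{c+1}$, represent each term as in the definition, with $G_j=\emptyset$ for $j\notin A$. Pass to a subsequence along which $A$, $G$ and every $G_j$ converge. The limits represent a member of $\cG_{c+1}$. The subsequence converges to this member, because the part of such a union below $m$ depends only on $G$ and the $G_j$ with $j<m$.

Hence $\|\cdot\|$ is monotone and lower semicontinuous. Using $A=\{0\}$, for nonempty $F$ and $F'$ we get
\[
\|F\cup F'\|\le\max(\|F\|,\|F'\|)+1\le\|F\|+\|F'\|.
\]
So $\|\cdot\|$ and $\varphi_{\cA}$ are submeasures. The singletons $\{(k,m)\}$, $m\ge k$, have submeasure $1/k$, while any union of infinitely many of them has infinite submeasure. Thus $\varphi_{\cA}$ is not density-like.

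For $(\dagger)$, fix $k$ and let $c=\lfloor\ep k\rfloor$. The $k$-th columns of $b$ and of the $b_j$ belong to $\cG_c$. If $c=0$, they are all empty. Otherwise their union belongs to $\cG_{c+1}\sse\cG_{2c}$.
\end{proof}

The upper bound in Theorem \ref{thm.below} is a second application of Lemma \ref{lem.code}.

\begin{thm}\label{thm.upper}
Let $\psi$ have witnessing sequence $(\cH_n)_{n<\om}$. Suppose that, for all large $n$, every $H\in\cH_n$ with $H\sse\om\setminus n$ belongs to $\cA$. Then $J_{\cA}\le_T\cZ\times\Exh(\psi)$.
\end{thm}

\begin{proof}
Write each $x\in J_{\cA}$ as a union of finite sets $x_n$, $n<\om$, with $\varphi_{\cA}(x_n)\le4^{-n}$ for $n\ge1$. Choose $M_n(x)\ge n$ such that $x_n\sse\Omega_{M_n(x)}$. Let $\Sigma_d=\mathcal{P}(\Omega_d)$ and $\sigma_{n,d}(x)=x_n\cap\Omega_d$, and take $f$ from Lemma \ref{lem.code}.

Suppose that $Y\sse J_{\cA}$ is nonempty and has bounded image, and put $X_n=\bigcup_{x\in Y}x_n$. Each $X_n$ is finite, by Lemma \ref{lem.code}(a). Let $n$ be large. Then $H_n=\{h_1<\dots<h_q\}$ belongs to $\cA$, and $X_n$ is the union of the pieces
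\[
b=X_n\cap\Omega_{h_1}\qquad\text{and}\qquad b_{h_l}=X_n\cap(\Omega_{h_{l+1}}\setminus\Omega_{h_l}),\quad 1\le l<q.
\]
Every $x\in Y$ has $M_n(x)\ge h_1$, and only those $x$ with $M_n(x)\ge h_{l+1}$ contribute to $b_{h_l}$. By Lemma \ref{lem.code}(b), each piece is therefore covered by fewer than $2^n$ sets of submeasure at most $4^{-n}$. Now $(\dagger)$ gives $\varphi_{\cA}(X_n)\le2^{-n+1}$. It follows that $\bigcup Y=\bigcup_nX_n\in J_{\cA}$, so $Y$ is bounded.
\end{proof}

For the non-reducibility we need finite approximations to an arbitrary cofinal map. Let $I=\Exh(\varphi)$ and $J=\Exh(\psi)$. Let $g:I\to J$ be monotone and {\em cofinal}, in the sense that each $x\in J$ is contained in some $g(a)$. If $J\le_T I$ via a Tukey map $f$, then $g(a)=\bigcup\{x\in J:f(x)\sse a\}$ is such a map.

\begin{defn}
Let $b\in I$ and $u\in J$ be finite, and let $0<\ep\le\infty$ and $0<\eta<\infty$. We say that $(b,\ep)$ {\em covers} $(u,\eta)$ if for each $x\in J$ with $\psi(x)<\eta$ there is an $a\in I$ such that $\varphi(a\setminus b)<\ep$ and $u\cup x\sse g(a)$.
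\end{defn}

The next lemma plays the part of the continuity theorems in \cite{Dobrinen} and \cite{DT}, with a summable union in place of a pseudointersection. Related localization arguments for definable orders appear in \cite{ST04} and \cite{MS}.

\begin{lem}\label{lem.local}
Suppose $(b,\ep)$ covers $(u,\eta)$. Let $v$ be finite with $\psi(v)<\eta$, and let $\ep'>0$. Then there are a finite set $c$ with $\varphi(c)<\ep$ and an $\eta'>0$ such that $(b\cup c,\ep')$ covers $(u\cup v,\eta')$.
\end{lem}

\begin{proof}
Suppose not. List the finite sets of $\varphi$-submeasure less than $\ep$ as $c_l$, $l<\om$. For each $l$, choose a witness $x_l\in J$ with $\psi(x_l)<2^{-l-2}(\eta-\psi(v))$ such that no $a\in I$ with $\varphi(a\setminus(b\cup c_l))<\ep'$ satisfies $u\cup v\cup x_l\sse g(a)$.

The set $x=v\cup\bigcup_lx_l$ belongs to $J$, and $\psi(x)<\eta$. So there is an $a\in I$ with $\varphi(a\setminus b)<\ep$ and $u\cup x\sse g(a)$. Since $a\in\Exh(\varphi)$, some finite $c\sse a\setminus b$ satisfies $\varphi(a\setminus(b\cup c))<\ep'$. Then $c=c_l$ for some $l$, contrary to the choice of $x_l$.
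\end{proof}

\begin{thm}\label{thm.rank}
Let $\psi$ have witnessing sequence $(\cH_n)_{n<\om}$, and suppose that $\rk(\cA)>\rk(\cH_n)$ for all $n$. Then $\Exh(\psi)\not\le_T\cZ\times J_{\cA}$.
\end{thm}

\begin{proof}
Write $J=\Exh(\psi)$ and $I=\cZ\times J_{\cA}=\Exh(\varphi)$, where $\varphi=\max(\zeta,\varphi_{\cA})$. Let $\delta$ and $v_{n,j}$ be as in Fact \ref{fact.witness}. Suppose toward a contradiction that $g:I\to J$ is monotone and cofinal.

Stage 1 finds unions which are small for $\varphi$ although their index sets lie outside $\cH_p$. Stage 2 uses them to extend finite approximations to $g$ cheaply in $I$ and expensively in $J$. Stage 3 passes to the limit.

\medskip
\noindent{\bf Stage 1.} We show that if $c_j$, $j<\om$, are finite sets with $\varphi(c_j)\le\ep$, and $p<\om$, then there is a finite $B\notin\cH_p$ with $\varphi(\bigcup_{j\in B}c_j)\le2\ep$.

Let $b$ be a pointwise limit of a subsequence of $(c_j)_{j<\om}$. Then $\varphi(b)\le\ep$ by lower semicontinuity. Choose $j_0<j_1<\dots$ so that $c_{j_i}$ agrees with $b$ on $\Omega_i$, and also on every dyadic interval met by one of $c_{j_0},\dots,c_{j_{i-1}}$. Since $\rk(\cA)>\rk(\cH_p)$, there is an $A\in\cA$ such that $B=\{j_i:i\in A\}\notin\cH_p$. Let $w=\bigcup_{j\in B}c_j$.

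On any dyadic interval, $w$ is covered by $b$ together with the first $c_{j_i}$ meeting that interval. So the $\zeta$-submeasure of $w$ is at most $2\ep$. On $\Omega$, the set $w$ is covered by $b\cup\bigcup_{i\in A}(c_{j_i}\setminus\Omega_i)$. So its $\varphi_{\cA}$-submeasure is at most $2\ep$, by $(\dagger)$.

\medskip
\noindent{\bf Stage 2.} We construct finite sets $b_n$, $u_n$ and reals $\eta_n>0$ such that
\begin{enumerate}
\item[(i)] $(b_n,2^{-n})$ covers $(u_n,\eta_n)$;
\item[(ii)] $\varphi(b_{n+1}\setminus b_n)\le2^{-n+1}$;
\item[(iii)] $\psi(u_{n+1}\setminus n)>\delta$.
\end{enumerate}
Since $g$ is cofinal and $\varphi$ is finite on $I$, the pair $(\emptyset,\infty)$ covers $(\emptyset,1)$. Lemma \ref{lem.local}, with $v=\emptyset$ and $\ep'=1$, gives $b_0$ and $\eta_0$ satisfying (i) with $u_0=\emptyset$.

Given $b_n$, $u_n$ and $\eta_n$, take $p\ge n$ with $2^{-p}\le\eta_n$. For each $j$, Lemma \ref{lem.local} gives a finite set $c_j$ with $\varphi(c_j)<2^{-n}$ and an $\eta'_j>0$ such that
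\[
(b_n\cup c_j,\,2^{-n-j-2})\quad\text{covers}\quad(u_n\cup v_{p,j},\,\eta'_j).
\]
By Stage 1, there is a finite $B\notin\cH_p$ with $\varphi(\bigcup_{j\in B}c_j)\le2^{-n+1}$. Note that $B\ne\emptyset$. Put
\[
b_{n+1}=b_n\cup\bigcup_{j\in B}c_j,\qquad u_{n+1}=u_n\cup\bigcup_{j\in B}v_{p,j},\qquad\eta_{n+1}=\min_{j\in B}\eta'_j.
\]
Then (ii) is immediate, and (iii) holds because $B\notin\cH_p$ and $v_{p,j}\sse\om\setminus n$.

To verify (i) for $n+1$, let $x\in J$ with $\psi(x)<\eta_{n+1}$. For each $j\in B$, pick $a_j\in I$ with $\varphi(a_j\setminus(b_n\cup c_j))<2^{-n-j-2}$ and $u_n\cup v_{p,j}\cup x\sse g(a_j)$. The union $a$ of these sets satisfies $\varphi(a\setminus b_{n+1})<2^{-n-1}$. As $g$ is monotone, $u_{n+1}\cup x\sse g(a)$.

\medskip
\noindent{\bf Stage 3.} By (i) with $x=\emptyset$, there are $a_n\in I$ such that $\varphi(a_n\setminus b_n)<2^{-n}$ and $u_n\sse g(a_n)$. By (ii), the set
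\[
a=b_0\cup\bigcup_{n<\om}(b_{n+1}\setminus b_n)\cup\bigcup_{n<\om}(a_n\setminus b_n)
\]
belongs to $I$. It contains every $a_n$, so $g(a)$ contains every $u_n$. By (iii), $\psi(g(a)\setminus n)>\delta$ for all $n$. This contradicts $g(a)\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.below}]
For each $t$, write $J^t=\Exh(\psi_t)$ and fix a witnessing sequence $(\cH^t_n)_{n<\om}$ for $\psi_t$. Take $\alpha<\om_1$ above the ranks of all the $\cH^t_n$, and let
\[
\cA=\mathcal{E}_\alpha\cup\bigcup_{t\le n<\om}\{H\in\cH^t_n:H\sse\om\setminus n\}.
\]
A sequence in $\cA$ either has infinitely many terms in one of the compact families in this union, or converges to $\emptyset$. So $\cA$ is a compact family. It contains all singletons and has rank at least $\alpha$.

Let $I=\cZ\times J_{\cA}$. Lemma \ref{lem.JA} and Theorem \ref{thm.reduction} give $\NWD\le_T I$. Theorem \ref{thm.upper} gives $I\le_T\cZ\times J^t$, and Theorem \ref{thm.rank} gives $J^t\not\le_T I$.
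\end{proof}

\begin{cor}\label{cor.chain}
\begin{enumerate}
\item[(1)] There are analytic P-ideals $I_\alpha$, $\alpha<\om_1$, such that
\[
\NWD\le_T I_\beta<_T I_\alpha<_T\ell_1\qquad\text{whenever }\alpha<\beta<\om_1.
\]
\item[(2)] Given countably many analytic P-ideals Tukey above $\NWD$, there is another analytic P-ideal above $\NWD$ which is above none of them. In particular, there is no least one.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm.ST}, an analytic P-ideal above $\NWD$ is not density-like. So (2) follows from Theorem \ref{thm.below}.

For (1), obtain $I_\beta$ recursively by applying Theorem \ref{thm.below} to $\ell_1$ together with the $I_\alpha$, $\alpha<\beta$. The ideals produced in its proof lie above $\cZ$, so $\cZ\times I_\alpha\le_T I_\alpha$. Hence $I_\beta<_T I_\alpha$. Finally, $I_\beta\le_T\ell_1$ by Theorem \ref{thm.top}, while $\ell_1\not\le_T I_\beta$ by construction.
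\end{proof}

\section{Open problems}\label{sec.op}

Two questions about ideals which are not above $\cZ$ are left unanswered by our results.

\begin{problem}
Characterize the analytic P-ideals $I$ with $\NWD\le_T I$, without assuming $\cZ\le_T I$.
\end{problem}

Such an ideal cannot be density-like. In the other direction, the proof of Theorem \ref{thm.reduction} uses $\cZ$ only to bound the number of approximations in Lemma \ref{lem.code}(b). The question is how much of this bound a reduction really needs.

\begin{problem}
Is there an analytic P-ideal which is Tukey minimal among those above $\NWD$?
\end{problem}

Corollary \ref{cor.chain} excludes a least such ideal. By Theorems \ref{thm.ST} and \ref{thm.below}, a minimal one could not lie above $\cZ$.

\end{document}
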